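\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\title{Optimal early warning times and the limits of extrapolation for folds and accelerating cascades}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how early and how accurately any predictor can warn of bifurcation-induced tipping, given a bound $L$ on an $m$-th derivative. For noisy passage at rate $r$ through a fold in any dimension, we show that the horizon of reliable extrapolation is of order $r^{-1+4/(3m)}$, and we find the exact leading term of the smallest worst-case forecast error beyond it. A polynomial fit to $m$ averages of one observable attains this error. Predictors that use only the fluctuations about the noise-free path have a horizon of at most $r^{-1/3}$. For downstream-within-upstream tipping in an accelerating cascade with unknown coupling, we find the asymptotically optimal warning time and an alarm that attains it. There is an explicit critical bound $L_c$. Above it, every reliable warning is confined to the duration of the upstream tipping event. Below it, reliable warnings exist on the timescale of the original forcing.
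\end{abstract}

\tableofcontents

\section{Introduction}

A slowly forced nonlinear system can change abruptly when the state it is tracking disappears at a fold bifurcation. The usual early warning signals (EWS) for such B-tipping measure critical slowing down (CSD) in the fluctuations \cite{Scheffer}. They become forecasts once a trend in the return rate is extrapolated to zero \cite{DD23}, and this step can be very uncertain \cite{BenYami}.

Ashwin, Bastiaansen, von der Heydt and Ritchie \cite{ABHR} made such forecasts testable by fixing a time horizon and computing the receiver-operator characteristic (ROC) and the area under it (AUC). Their main finding concerns {\em accelerating cascades}, in which a slow upstream element forces a faster downstream one. In simulations with a localised coupling, their return-rate predictor had no skill when the downstream element tipped during the upstream event. They concluded that warnings of such {\em downstream-within-upstream} tipping are typically confined to the duration of that event. They also posed the problem of finding the time of reliable extrapolation, for instance from bounds on higher derivatives.

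Since then, the deterministic cascade has been classified in \cite{RBHA}, and masking of CSD by stable directions has been analysed in \cite{DD26}. The review \cite{DuPlessis} still treats the validity of extrapolation as a central difficulty. Closest to our work, Chang, Tang and Wang \cite{Chang} use a Gaussian approximation and simulations of linear ramps to show that, at a fold, the mean carries more timing information than the variance. We know of no matching upper and lower bounds over all predictors, either for the horizon or for the cascade.

In this paper we prove such bounds for the nonlinear stochastic equations. For a forcing rate $r\to0$ we obtain the following.
\begin{itemize}
\item[(a)] The horizon of reliable extrapolation under $m$ bounded derivatives is of order $r^{-1+4/(3m)}$. Beyond it we find the optimal error with its exact constant (Theorem~\ref{thm:fold}). For analytic systems the horizon is of order $1/r$ (Proposition~\ref{prop:analytic}).
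\item[(b)] At lead time $\tau$, fluctuations alone cannot resolve the tipping time more finely than $(\tau/r)^{1/4}$. There are ensembles where every such predictor has AUC tending to $1/2$, while ours has AUC tending to $1$ (Theorem~\ref{thm:csd}).
\item[(c)] The optimal warning time for downstream-within-upstream tipping has a closed form (Theorem~\ref{thm:cascade}). The conclusion of \cite{ABHR} holds for every predictor if $L>L_c$, and fails if $L<L_c$.
\end{itemize}

Several ingredients are borrowed. The drift of the mean is used in \cite{TS,DD23,Chang}, and fitting a parameter as a polynomial in the state is an established way to locate folds in power systems \cite{Chiang}. The scale $r^{-1/3}$ and the method of confining paths to a tube are classical \cite{BG}; we prove the versions we need. Taylor envelopes are used for statistical extrapolation in \cite{PB}, and lower bounds from indistinguishable alternatives are standard in optimal recovery and nonparametric inference \cite{MR,Low}.

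Section~\ref{sec:setting} sets up the problem and constructs the predictor. Section~\ref{sec:skill} proves (a) and (b). Section~\ref{sec:cascade} proves (c) and applies it to the examples of \cite{ABHR}. Section~\ref{sec:discuss} discusses what remains open.

\section{Timescales and tipping near a fold}
\label{sec:setting}

Consider a state $X\in\R^n$ governed by
\begin{equation}
dX=f(X,rt)\,dt+\sigma G\,dW_t,
\label{eq:sde}
\end{equation}
where $W$ is a standard Wiener process and $G$ is a constant matrix with $\|G\|\le1$. The forcing is included in the dependence of $f$ on the slow time $s=rt$. We observe $Z=\ell\cdot X$ for some vector $\ell$, and make three assumptions.

\begin{itemize}
\item[(H1)] {\em Generic fold.} Near $(x_0,s_0)$ the field $f$ has Lipschitz second derivatives, and $f(x_0,s_0)=0$. The Jacobian $J_0=D_xf(x_0,s_0)$ has a simple zero eigenvalue, and its other eigenvalues have negative real part. Its right and left null vectors $p,q$, with $|p|=q\cdot p=1$, satisfy
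$$
A:=\tfrac12\, q\cdot D_x^2f(p,p)>0,\qquad B:=q\cdot\partial_sf>0,\qquad \ell\cdot p\neq0.
$$
\end{itemize}
Replacing $\ell$ by $-\ell$ if needed, we take $\ell\cdot p>0$. By the implicit function theorem, the nearby equilibria form a curve $(x,s)=(\chi(z),S(z))$ parametrised by $z=\ell\cdot x$. Thus $S(z)$ is the slow time at which the equilibrium has the observed value $z$. It has a maximum $s_0$ at $z_0=\ell\cdot x_0$, with curvature
$$
\kappa:=-S''(z_0)=2A/\big(B(\ell\cdot p)^2\big).
$$
We work on a neighbourhood of $z_0$ where $\kappa/2\le-S''\le2\kappa$.
\begin{itemize}
\item[(H2)] {\em Smooth trend.} For an integer $m\ge3$ and some $L>0$, the derivative $S^{(m-1)}$ is $L$-Lipschitz. This holds for some $L$ whenever $f$ is $C^m$.
\item[(H3)] {\em Weak noise.} $\sigma^2\le Kr$.
\end{itemize}
The last assumption is the regime of B-tipping. Much stronger noise causes escape well before the fold \cite{BG}.

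A family of systems of one dimension $n$ is {\em admissible} if these assumptions hold uniformly. That is, the neighbourhoods, derivative bounds, spectral gap, $K$, $m$ and $L$ are common, $|\ell|$ is bounded, and $A$, $B$, $\ell\cdot p$ are bounded away from zero. The constants $c,C>0$ depend only on the family. All limits, including those in $o_P$ and $O_P$, are as $r\to0$ and are uniform over the family. We write w.h.p.\ for ``with probability tending to one''.

Put $t_0=s_0/r$ and $u=\sqrt{s_0-s}$. The stable branch $x^*(s)$, with observed value $z^*(s)$, is the part of the curve with $z<z_0$. Inverting $S$ gives
\begin{equation}
x^*(s)=x_0-\sqrt{B/A}\,u\,p+O(u^2),\qquad |{x^*}'|\le C/u,\qquad |{x^*}''|\le C/u^3.
\label{eq:branch}
\end{equation}
Write $x-x_0=\xi p+v$ with $q\cdot v=0$. By Lyapunov's theorem we can choose an inner product in which $p$ is a unit vector orthogonal to all such $v$, and $\langle v,J_0v\rangle\le-2\gamma|v|^2$ for some $\gamma>0$. We use its norm from now on.

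Fix a small $\rho>0$, and then a sufficiently small $u_*>0$. The {\em tipping time} $T$ is the first exit from the ball $\cB=\{|x-x_0|\le\rho\}$. The record starts at a time when $u_*^2/2<u^2<u_*^2$, from a point within $K\sqrt r$ of the branch.

\subsection{Early warning prediction and skill}

Following \cite{ABHR}, at a prediction time $t_p$ we ask whether $T\le t_p+\Delta$. We call $\tau=t_0-t_p$ the {\em lead time} and assume $0\le r\tau\le u_*^2/4$. A {\em classifier} is any real function of the record up to $t_p$, with low values suggesting tipping. An {\em ensemble} is a probability distribution on systems. If $C_+$ and $C_-$ are independent scores conditioned on tipping and on no tipping, then \cite{Fawcett}
$$
\mathrm{AUC}=\bP(C_+<C_-)+\tfrac12\bP(C_+=C_-).
$$
Hence the AUC tends to $1$ if some threshold has vanishing false positive and false negative rates. It tends to $1/2$ if the total variation distance between the two conditional laws of the record tends to zero.

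\subsection{Estimating the branch from the state}

We first show that the flow contracts near the branch. Suppose $|x-x^*(s)|\le\delta_0u$. By (\ref{eq:branch}), $D_xf(x,s)=J_0+O(u)$ and $q\cdot D_xf\,p=-2\sqrt{AB}\,u+O(\delta_0u+u^2)$. For small $\delta_0$ and $u_*$, any $w=\xi p+v$ therefore satisfies
$$
\langle w,D_xf\,w\rangle\le-\sqrt{AB}\,u\xi^2+Cu|\xi||v|-(2\gamma-Cu)|v|^2\le-2cu|w|^2.
$$
Integrating along segments gives, for $x$ and $x'$ within $\delta_0u$ of $x^*(s)$,
\begin{equation}
\langle x-x',f(x,s)-f(x',s)\rangle\le-2cu|x-x'|^2.
\label{eq:contract}
\end{equation}
We take $u_*$ small enough that this tube lies inside $\cB$.

\begin{lemma}\label{lem:track}
Let $e=X-x^*(rt)$. For $0<\delta\le\delta_0$ let $\nu_\delta$ be the first time that $|e|\ge\delta u$, and put $\nu=\nu_{\delta_0}$. There is $C_0\ge1$ such that the following hold.
\begin{itemize}
\item[(i)] At times $t$ with $u^3\ge C_0r$,
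$$
\bP(\nu_\delta\le t)\le C\delta^{-4}r/u^3,\qquad \bE\big[|e_t|^2;\,t<\nu\big]\le Cr/u.
$$
\item[(ii)] Let $0<\omega\le u_*/2$. From any point of $\cB$ at time $t_0+\omega^2/r$, the probability of staying in $\cB$ until $t_0+2\omega^2/r$ is at most $Cr/\omega^3$.
\end{itemize}
Consequently $\bP(|T-t_0|>2\omega^2/r)\le Cr/\omega^3$, and $T=t_0+O_P(r^{-1/3})$.
\end{lemma}

\begin{proof}
(i) By It\^o's formula, (\ref{eq:branch}) and (\ref{eq:contract}), the drift of $|e|^2$ before $\nu$ is at most
$$
-4cu|e|^2+Cr|e|/u+Cr\le-3cu|e|^2+Cr.
$$
Multiply by the integrating factor $\exp\int3cu\,dt$ and stop at $\nu$. Since $u$ decreases, this gives the second bound.

Next let $Y=|e|^2/u^2$. We have $\frac{d}{dt}u^{-2}=r/u^4$, so for large $C_0$ the drift of $Y$ is at most $-2cuY+Cr/u^2$. Its quadratic variation grows at rate at most $CrY/u^2$. The drift of $Y^2$ is therefore at most
$$
-4cuY^2+CrY/u^2\le Cr^2/u^5.
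$$
Using $dt=-2u\,du/r$ we get $\bE Y^2_{t\wedge\nu_\delta}\le Cr/u^3$. Markov's inequality gives the first bound.

(ii) Let $\varsigma=s-s_0\in[0,\rho]$. In $\cB$, Taylor's theorem and Young's inequality give, for small $\rho$,
$$
q\cdot f\ge\tfrac34(A\xi^2+B\varsigma)-C_1|v|^2,\qquad
\langle v,f\rangle\le-\gamma|v|^2+C\rho(\xi^2+\varsigma),
$$
with $C_1$ and $C$ independent of $\rho$. Put $\psi=\xi-(C_1+1)|v|^2/(2\gamma)$. For small $\rho$,
$$
D\psi\cdot f\ge\tfrac12(A\xi^2+B\varsigma)+|v|^2\ge c(\psi^2+\varsigma).
$$
While $\omega^2\le\varsigma\le2\omega^2$, the drift of $\arctan(\psi/\omega)$ is thus at least $c\omega-Cr/\omega^2$. This exceeds $c\omega/2$ if $\omega^3\ge C_0r$; otherwise the claim is trivial. The arctangent varies by at most $\pi$, so the expected time spent in this window before exit is at most $2\pi/(c\omega)$. The window has length $\omega^2/r$, and Markov's inequality gives (ii).

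For the last statement, combine (ii) with (i) at $u=\omega$.
\end{proof}

Time averages locate the branch much more accurately than single values do.

\begin{lemma}\label{lem:block}
Let $\bar Z$ be the average of $Z$ over a block of the record with slow length $\beta$ and centre $\bar s$. Put $\bar u=\sqrt{s_0-\bar s}$. If $r^{2/3}\le\beta\le\bar u^2$ and $\bar u^3\ge3C_0r$, then
$$
\bE\big[\,|\bar Z-z^*(\bar s)|\,;\ \nu\text{ is after the block}\,\big]\le\frac{C}{\bar u}\left(\frac{r}{\sqrt\beta}+\frac{\beta^2}{\bar u^2}\right).
$$
\end{lemma}

\begin{proof}
On the block $u\asymp\bar u$. Let $J(s)=D_xf(x^*(s),s)$. The contraction estimate gives $\|J^{-1}\|\le C/u$, and then (\ref{eq:branch}) gives $\|(J^{-1})'\|\le C/u^3$. Write $f(X,s)=Je+N$ with $|N|\le C|e|^2$. Then
$$
d(J^{-1}e)=\big[e+J^{-1}(N-r{x^*}')+r(J^{-1})'e\big]dt+\sigma J^{-1}G\,dW.
$$
Integrate over the block, divide by its duration $\beta/r$, and apply Lemma~\ref{lem:track}(i). On the stated event, the average of $e$ has $L^1$ norm at most
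$$
\frac C{\bar u}\left[\frac r\beta\sqrt{\frac r{\bar u}}+\frac r{\bar u}+\frac r{\bar u^2}\sqrt{\frac r{\bar u}}+\frac r{\sqrt\beta}\right].
$$
Each term in the bracket is at most $r/\sqrt\beta$, because $\beta\bar u\ge r$, $\bar u^2\ge\beta$ and $\bar u^3\ge r$. Finally, the block average of $z^*$ differs from $z^*(\bar s)$ by at most $C\beta^2/\bar u^3$.
\end{proof}

\subsection{Early warning prediction from inverse interpolation}
\label{sec:predictor}

The state has a square-root singularity as a function of time, but time is a smooth function of the state. We therefore extrapolate $S$. For a horizon $r^{-1/3}\ll\Delta\ll1/r$, put
$$
d=r\Delta,\qquad\Gamma=r^{1/3}\Delta,\qquad\theta=\max\{\Gamma^{-1/(20m)},d^{1/10}\},\qquad\beta=r^{2/3}\Gamma^{2/5}.
$$
Then $d\to0$, $\Gamma\to\infty$, $\theta\to0$ and $\beta=o(\theta d)$. With $s_p=rt_p$, the predictor has three steps.
\begin{enumerate}
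\item For $j=1,\dots,m$, average $Z$ over the block of slow length $\beta$ centred at $s_j=s_p-j\theta d$. Call the result $\bar Z_j$.
\item Let $Q$ be the polynomial of degree less than $m$ with $Q(\bar Z_j)=s_j$.
\item Let $\hat z$ maximise $Q$ on $\cI=\{\bar Z_1+\lambda(\bar Z_1-\bar Z_2):0\le\lambda\le\theta^{-2}\}$, and set
$$
\hat\tau=(Q(\hat z)-s_p)/r.
$$
\end{enumerate}
If two averages coincide we set $\hat\tau=0$. The classifier $\hat\tau$ uses no knowledge of $f$, $n$, $\ell$, $\sigma$, $\kappa$ or $L$.

We will use the standard interpolation bound. Suppose $F^{(m-1)}$ is $L$-Lipschitz, and a polynomial $Q$ of degree less than $m$ matches $F$ at distinct nodes $z_j$ up to errors $\zeta_j$. If $l_j$ are the Lagrange basis polynomials, then
\begin{equation}
|Q(z)-F(z)|\le\frac L{m!}\prod_{j=1}^m|z-z_j|+\sum_{j=1}^m|\zeta_j|\,|l_j(z)|.
\label{eq:lagrange}
\end{equation}

\section{Predictive skill and the horizon of extrapolation}
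\label{sec:skill}

Define the extrapolation error $\cE$, and the lead time $\Delta_*$ at which it equals $r^{-1/3}$, by
\begin{equation}
\cE(\tau)=\frac{L}{m!\,r}\left(\frac{2r\tau}{\kappa}\right)^{m/2},\qquad
\Delta_*=\frac\kappa2\left(\frac{m!}L\right)^{2/m}r^{-1+4/(3m)}.
\label{eq:horizon}
\end{equation}

\subsection{The best possible forecast}

\begin{theorem}\label{thm:fold}
Assume (H1)--(H3).
\begin{itemize}
\item[(a)] Let $r^{-1/3}\ll\Delta\ll1/r$. Uniformly over an admissible family and over $\tau\le2\Delta$,
$$
|\hat\tau-\tau|\le\cE(\tau)+o_P\big(\cE(\Delta)+r^{-1/3}\big).
$$
If $\tau>2\Delta$, then $\hat\tau\ge(2-o_P(1))\Delta$.
\item[(b)] Fix any one system and let $r^{-1/3}\ll\tau\ll1/r$. There is an admissible family $f_\vartheta$, $-1\le\vartheta\le1$, with the same $m$ and $L$ and with curvatures $(1+o(1))\kappa$, that has two properties. First, w.h.p.\ all its full state records up to $t_p$ coincide with that of $f$. Second, its fold times are
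$$
t_c+(\vartheta+o(1))\,\cE(\tau),
$$
where $t_c=t_0+O(\cE(\tau))$ does not depend on $\vartheta$.
\item[(c)] Let $G$ be a fixed invertible matrix, $\sigma^2\ge r/K$ and $\tau\gg r^{-1/3}$. Every forecast of $T$ made at $t_p$ has error at least $r^{-1/3}$ with probability bounded away from zero, even if $f$ is known.
\end{itemize}
\end{theorem}

By Lemma~\ref{lem:track} and part (a) with $\Delta\asymp\tau$, the forecast $t_p+\hat\tau$ locates $T$ to within $O_P(r^{-1/3})$ when $\tau=O(\Delta_*)$. For $\tau\gg\Delta_*$ its error is at most $(1+o_P(1))\cE(\tau)$. Part (b) shows that no forecast improves this constant: for one of $\vartheta=\pm1$, its error is at least $(1-o(1))\cE(\tau)$ with probability at least $1/2-o(1)$. In this sense $\Delta_*$ is the horizon of reliable extrapolation. Part (c) shows that the accuracy $r^{-1/3}$ is itself optimal when $\sigma^2\asymp r$.

\begin{proof}
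(a) Put $D=r\tau$ and $U=s_0-s_1=D+\theta d$. Every block centre has $U\le\bar u^2\le mU$, and $U^{3/2}/r\ge(\theta\Gamma)^{3/2}\to\infty$. By Lemmas~\ref{lem:track} and~\ref{lem:block},
$$
\bar Z_j-z^*(s_j)=O_P(\zeta/\sqrt U),\qquad \zeta:=r^{2/3}\Gamma^{-1/5}/\theta=o(\theta d).
$$
Since $S'\asymp\sqrt U$ near these points, $S(\bar Z_j)-s_j=O_P(\zeta)$. Also, w.h.p.,
$$
z_0-\bar Z_j\asymp\sqrt U,\qquad \bar Z_i-\bar Z_j\asymp\theta d/\sqrt U\quad(i<j).
$$
The interval $\cI$ thus has length of order $d/(\theta\sqrt U)\le(d/\theta^3)^{1/2}$, and $|l_j|\le C\theta^{-2(m-1)}$ on it. The choice of $\theta$ gives $\zeta\theta^{-2(m-1)}\le r^{2/3}\Gamma^{-1/10}$. So (\ref{eq:lagrange}) yields, uniformly on $\cI$,
\begin{equation}
|Q(z)-S(z)|\le\frac L{m!}\prod_j|z-\bar Z_j|+o_P(r^{2/3}).
\label{eq:QS}
\end{equation}
The product is at most $C(d/\theta^3)^{m/2}\le Cd^{7m/20}=o(d)$. Hence $\sup_\cI|Q-S|=o_P(d)$.

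As $\theta\to0$, the length of $\cI$ exceeds $(3d/U)(z_0-\bar Z_1)$ w.h.p. By concavity of $S$,
$$
\max_\cI S\ge s_1+\min(U,3d)-o_P(d).
$$
This proves the claim for $D>2d$.

If $D\le2d$, then $U\le3d$ and $z_0\in\cI$. From $Q(\hat z)\ge Q(z_0)$ we get $S(\hat z)\ge s_0-o_P(d)$, so $\hat z-z_0=o_P(\sqrt d)$. For both $z=z_0$ and $z=\hat z$ it follows that
\begin{equation}
|z-\bar Z_j|=(2D/\kappa)^{1/2}+o_P(\sqrt d).
\label{eq:distance}
\end{equation}
Moreover
$$
Q(z_0)-S(z_0)\le Q(\hat z)-s_0\le Q(\hat z)-S(\hat z).
$$
Apply (\ref{eq:QS}) and (\ref{eq:distance}) to the outer terms and divide by $r$.

(b) Let $w=z_0-z^*(s_p)=(1+o(1))(2r\tau/\kappa)^{1/2}$. Apply Lemma~\ref{lem:track}(i) with $\delta\to0$ slowly. It gives a deterministic level $z_+=z_0-(1-o(1))w$ such that, w.h.p., $Z_t<z_+$ for all $t\le t_p$.

Let $S_\vartheta$ be the $C^{m-1}$ function that equals $S$ for $z\le z_+$ and has $S_\vartheta^{(m)}=\vartheta L$ for $z>z_+$. Define
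$$
\varphi=S_\vartheta-S,\qquad f_\vartheta(x,s)=f\big(x,s-\varphi(\ell\cdot x)\big).
$$
The equilibria of $f_\vartheta$ are $(\chi(z),S_\vartheta(z))$, so (H2) holds with the same $L$. We have $|\varphi^{(j)}(z)|\le2L|z-z_+|^{m-j}$ for $j\le m$, almost everywhere when $j=m$. Hence $f_\vartheta$ has uniformly Lipschitz second derivatives, and $S_\vartheta$ has its maximum within $O(w^{m-1})$ of $z_0$. At the corresponding fold, the derivatives of $f_\vartheta$ up to order two converge to those of $f$ at $(x_0,s_0)$. So the family is admissible, with constants determined by $f$ and $L$. We take $\rho$ and $u_*$ to suit this family.

The fields $f_\vartheta$ and $f$ agree where $z\le z_+$. With the same noise and initial point, the records therefore coincide w.h.p. Let $P_+$ be the Taylor polynomial of $S$ at $z_+$ of degree $m-1$. Then
$$
\max S_\vartheta=S_\vartheta(z_0)+O(w^{2m-2})=P_+(z_0)+\vartheta\frac L{m!}(z_0-z_+)^m+o(w^m).
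$$
Take $t_c=P_+(z_0)/r$.

(c) Let $\omega=kr^{1/3}$ and $h=\omega^2/r$. Fix $k\ge1$ so large that the bounds $Cr/\omega^3$ in Lemma~\ref{lem:track} are at most $1/4$. Then $\bP(T\ge t_0-2h)\ge3/4$.

On $[t_0-5h,t_0-4h]$ compare (\ref{eq:sde}) with the system whose drift is $f(x,s+6\omega^2)$. By Lemma~\ref{lem:track}(ii), the latter leaves $\cB$ during this window with probability at least $3/4$, from any state. The two drifts differ by $O(\omega^2)$ in $\cB$. By Girsanov's theorem, the likelihood ratio of the stopped processes has second moment at most $\exp(C\omega^4h/\sigma^2)\le\exp(CKk^6)$. The Cauchy--Schwarz inequality then shows that $T\le t_0-4h$ has probability at least some $c>0$, conditionally on the past at time $t_0-5h>t_p$.

If a forecast is at least $t_0-3h$ with probability at least $1/2$, it errs by at least $h$ with probability at least $c/2$. Otherwise it does so with probability at least $1/4$.
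\end{proof}

The error can be estimated from the data. By (\ref{eq:distance}),
$$
\frac{L\,|\hat z-\bar Z_1|^m}{m!\,r}=\cE(\tau)+o_P(\cE(\Delta)).
$$
The bound $L$ itself must be supplied, because part (b) applies equally with any larger $L$.

The theorem gives a sharp threshold for skill. Consider ensembles on an admissible family whose curvatures are at least $(1-o(1))\kappa$. Say that one has {\em margin} $h$ if every member has $|\tau-\Delta|\ge h\,\cE(\Delta)$, and each sign of $\tau-\Delta$ has probability bounded away from zero.

\begin{corollary}
Let $\Delta_*\ll\Delta\ll1/r$. If $h>1$, then $\hat\tau$ has AUC tending to $1$ on every ensemble with margin $h$. If $0<h<1$, there is an ensemble with margin $h$ on which every classifier has AUC tending to $1/2$.
\end{corollary}

\begin{proof}
Since $\cE(\Delta)\gg r^{-1/3}$, the sign of $\tau-\Delta$ decides w.h.p.\ whether $T\le t_p+\Delta$. The functions $\tau\pm\cE(\tau)$ increase on $[0,2\Delta]$, and $\cE(\Delta\pm h\cE(\Delta))\sim\cE(\Delta)$. So for $h>1$, Theorem~\ref{thm:fold}(a) shows that the rule $\hat\tau\le\Delta$ is correct w.h.p.

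For $h<1$, apply Theorem~\ref{thm:fold}(b) to $f=s-s_0+\kappa x^2/2$ with $\tau=\Delta$. Here $t_c=t_0$. Give equal weight to $\vartheta=\pm1$.
\end{proof}

\subsection{Example: extrapolation on the forcing timescale for analytic systems}

The exponent in (\ref{eq:horizon}) tends to $-1$ as $m$ grows. Analytic systems reach this limit. They include the cubic element with a $\tanh$ ramp in \cite{ABHR}.

\begin{proposition}\label{prop:analytic}
Suppose that, over an admissible family, $S$ extends holomorphically to a disc of fixed radius about $z_0$, with a uniform bound. For every small fixed $d>0$ there is a forecast, based on $Z$ alone, with error $T-t_p-\hat\tau=O_P(r^{-1/3})$ uniformly for $d/(2r)\le\tau\le2d/r$.
\end{proposition}

\begin{proof}
Use the predictor of Section~\ref{sec:predictor} with $\theta=1/m$, $\beta=r^{2/5}$ and the range $0\le\lambda\le C_2m$, where $m$ is of order $\log(1/r)$. Summing Lemma~\ref{lem:block} over the blocks shows that all node errors are $O_P(mr^{4/5})$. So, w.h.p.,
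$$
c|i-j|\sqrt d/m\le|\bar Z_i-\bar Z_j|\le C|i-j|\sqrt d/m.
$$
For a large fixed $C_2$, the interval $\cI$ contains $z_0$ and has length at most $C\sqrt d$. On $\cI$,
$$
\sum_j|l_j|\le\sum_j\frac{(Cm)^{m-1}}{(j-1)!\,(m-j)!}\le C_3^m,
$$
with $C_3>1$ independent of $d$ and $m$. By Cauchy's estimate, the first term of (\ref{eq:lagrange}) is at most $C(C\sqrt d)^m$.

Take $m=\lceil\log(1/r)/(10\log C_3)\rceil$, and $d$ so small that $C\sqrt d\le C_3^{-10}$. Then
$$
\sup_\cI|Q-S|=O(r)+O_P(mr^{7/10})=o_P(r^{2/3}).
$$
Hence $\hat\tau-\tau=o_P(r^{-1/3})$, and Lemma~\ref{lem:track} completes the proof.
\end{proof}

\subsection{Lack of skill due to using fluctuations alone}

CSD indicators remove the trend and analyse what remains. We idealise this as exact detrending. Let $\bar x$ be the noise-free solution with the same initial point as $X$. A {\em fluctuation classifier} is any function of the residual $R=X-\bar x$ up to time $t_p$. Examples are the variance, autocorrelation or return rate of $R$, and any extrapolation of them.

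\begin{theorem}\label{thm:csd}
Fix a system satisfying (H1)--(H3), with $\sigma>0$ and $G$ invertible. Let $r^{-1/3}\ll\tau\ll1/r$ and $0<w\ll(\tau/r)^{1/4}$. Start $f_0=f$ and the delayed system $f_1(x,s)=f(x,s-rw)$ at the same time and point. Then the total variation distance between the laws of their residuals up to $t_p$ tends to zero.
\end{theorem}

\begin{proof}
Put $b=rw$ and $D=r\tau$. Then $b=o(r^{1/2}D^{1/4})$, so $b=o(D)$ and $b=o(\sqrt r)$. By Lemma~\ref{lem:track}(i) with $\sigma=0$ and by (\ref{eq:branch}), both noise-free solutions $\bar x_0,\bar x_1$ stay within $o(u)$ of $x^*$ up to $t_p$. By (\ref{eq:contract}),
$$
\tfrac{d}{dt}|\bar x_0-\bar x_1|\le-2cu|\bar x_0-\bar x_1|+Cb,
$$
so $|\bar x_0-\bar x_1|\le Cb/u$.

The residuals solve $dR=F_i(R,t)\,dt+\sigma G\,dW$ with $F_i=f_i(\bar x_i+R,s)-f_i(\bar x_i,s)$. Stop them at the first time $\nu'$ when $|R|=\delta_0u/2$. Before $\nu'$ we have $|F_0-F_1|\le Cb|R|/u$.

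Under $f_0$, Lemma~\ref{lem:track}(i) gives $\nu'>t_p$ w.h.p. By (\ref{eq:contract}) the drift of $|R|^2$ is at most $-4cu|R|^2+C\sigma^2$, so $\bE[|R_t|^2;t<\nu']\le C\sigma^2/u$. By Girsanov's theorem, the relative entropy of the stopped laws is at most
$$
\frac C{\sigma^2}\int^{t_p}\frac{b^2}{u^2}\,\frac{\sigma^2}u\,dt\le\frac{Cb^2}{r\sqrt D}\to0.
$$
By Pinsker's inequality the stopped laws merge in total variation. Then $\nu'>t_p$ w.h.p.\ under $f_1$ too, and the stopping can be removed.
\end{proof}

Since $(\tau/r)^{1/4}\gg r^{-1/3}$ whenever $\tau\gg r^{-1/3}$, the horizon of fluctuation classifiers is at most of order $r^{-1/3}$, however smooth the system is. For a direct comparison of skill, suppose that
$$
r^{-1/3}\ll\tau\ll r^{-1+2/(2m-1)}.
$$
Then we can choose $w$ with $r^{-1/3}+\cE(\tau)\ll w\ll(\tau/r)^{1/4}$. Take $\Delta=\tau+w/2$ and give equal weight to $f_0$ and $f_1$. By Lemma~\ref{lem:track}, w.h.p.\ only $f_0$ tips within the horizon. Every fluctuation classifier has AUC tending to $1/2$ by Theorem~\ref{thm:csd}, while $\hat\tau$ has AUC tending to $1$ by Theorem~\ref{thm:fold}(a).

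\section{Extrapolation and warning times in tipping cascades}
\label{sec:cascade}

We now consider scalar upstream and downstream elements
\begin{equation}
\begin{aligned}
dx&=f(x,rt)\,dt+\sigma\,dW^1_t,\\
\epsilon\,dy&=\big(g(y)+M(x)\big)dt+\eta\,dW^2_t,
\end{aligned}
\label{eq:cascade}
\end{equation}
for $t\ge0$, with independent noises and non-explosive solutions. Both $x$ and $y$ are observed and $g$ is known. The coupling $M$ is unknown.

\begin{itemize}
\item[(C1)] The field $f$ is $C^3$. It has a branch $x^*(s)$, $0\le s<s_0$, on which $\partial_xf<0<\partial_sf$. The branch starts at $x(0)=x_-$ and ends at a fold $(x_0,s_0)$ as in (H1), with $p=1$. Also $f(x,s_0)>0$ for $x_0<x\le x_e$. The level $x_e$ marks the end of the upstream tipping event.
\item[(C2)] The function $g$ is $C^1$ and tends to $+\infty$ as $y\to-\infty$. Its minimum over $(-\infty,y_T]$ is $-\mu_c$, attained at $y_c<y_T$. The initial value $y(0)<y_c$ is fixed. The downstream tipping time $T_d$ is the first time that $y=y_T$.
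\item[(C3)] We let $r,\epsilon\to0$ with $\sigma^2\le Kr$ and $(\eta^2/\epsilon)\log(1/(r\epsilon))\to0$.
\end{itemize}
Let $S$ be the inverse of $x^*$, and let $H(a)$ be the first time that $x=a$. In this section $m\ge2$, and $\cM$ is the class of couplings for which $M^{(m-1)}$ is $L$-Lipschitz.

A coupling is {\em safe} if $M<\mu_c$ on $[x_-,x_e]$. It is {\em downstream-within-upstream} if its first crossing of $\mu_c$ in this interval is at a point $x_c\in(x_0,x_e)$, with $M'(x_c)>0$.

\subsection{Timing of the cascade}

\begin{lemma}\label{lem:cascade}
The following limits hold in probability.
\begin{itemize}
\item[(i)] $rH(a)\to S(a)$ for $x_-\le a<x_0$, and $rH(a)\to s_0$ for $x_0<a\le x_e$. For $x_0<a<a'\le x_e$,
$$
H(a')-H(a)\to\int_a^{a'}\frac{dx}{f(x,s_0)}.
$$
\item[(ii)] For a safe coupling, $T_d>H(x_e)$ w.h.p. For a downstream-within-upstream coupling, $T_d-H(x_c)\to0$.
\end{itemize}
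\end{lemma}

\begin{proof}
We use a barrier argument. Suppose a scalar process has drift at least $c$ in an interval $I$, and its noise term oscillates by at most $\zeta<c$ over unit times. During a stay of length $h$ in $I$, it then rises by at least $(c-\zeta)h-\zeta$. So it cannot cross $I$ downwards if $|I|>\zeta$, and it leaves a bounded $I$ in bounded time. The same holds with signs reversed.

The largest unit-time oscillation of a Wiener process on $[0,N]$ is $O_P(\sqrt{\log N})$. By (C3), the argument applies w.h.p.\ up to $t=2s_0/r$, with $\zeta\to0$. It applies to $x$ in the time $t$, and to $y$ in the time $t/\epsilon$, in which the noise amplitude is $\eta/\sqrt\epsilon$.

(i) By compactness, (\ref{eq:contract}) holds along the whole scalar branch, and hence so does Lemma~\ref{lem:track}(i). Thus $x-x^*(rt)\to0$ uniformly up to $t_0-r^{-1/2}$, which gives the first limit.

Fix a small $\rho'>0$. By Lemma~\ref{lem:track}(ii) with $\omega=r^{1/4}$, w.h.p.\ $x$ then leaves $[x_0-\rho',x_0+\rho']$ by time $t_0+2r^{-1/2}$. During this period $f\ge c$ on $[x_0-\rho',x_0-\rho'/2]$, so the exit is at $x_0+\rho'$. From there, Gronwall's inequality shows that $x$ follows $\dot x=f(x,s_0)$ up to $o_P(1)$ until it passes $x_e$. This gives the other limits.

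(ii) Up to $H(x_e)$ we have $x\ge x_--o_P(1)$, so $M(x)$ is bounded. By (C2) and the barrier argument, $y$ stays above a fixed level.

Fix a small $b>0$. Up to $H(x_c-b)$ we have $M(x)\le\mu_c-c$ w.h.p. Then $g+M\le-c/2$ on a fixed interval just above $y_c$, which $y$ cannot cross upwards. So $T_d>H(x_c-b)$. For a safe coupling, the same argument works up to $H(x_e)$.

By the proof of (i), the period from $H(x_c+b)$ to $H(x_c+2b)$ has length bounded below, and $M(x)\ge\mu_c+c$ throughout it w.h.p. The drift of $y$ in the time $t/\epsilon$ is then at least $c$ below $y_T$, so $y$ reaches $y_T$ within time $O(\epsilon)$. Hence $T_d<H(x_c+2b)$ w.h.p. Let $b\to0$ and use (i).
\end{proof}

\subsection{Optimal EWS for downstream tipping}

An {\em alarm} $\cA$ is a stopping time of the record $(x,y)$. It may use everything about (\ref{eq:cascade}) except $M$. It has {\em level} $\alpha$ if $\limsup\bP(\cA\le H(x_e))\le\alpha$ for every safe coupling in $\cM$. Its warning time is $T_d-\cA$.

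Fix a downstream-within-upstream coupling $M$ such that $M^{(m-1)}$ has Lipschitz constant strictly less than $L$. By time $H(a)$ the record has sampled $M$ only to the left of $a$. The lowest continuation in $\cM$ equals $M$ for $x\le a$, and is
$$
M_a(x)=P_a(x)-\frac L{m!}(x-a)^m\qquad\text{for }x\ge a,
$$
where $P_a$ is the Taylor polynomial of $M$ at $a$ of degree $m-1$. Note that $M_a\in\cM$ and $M_a\le M$. For $x_-\le a\le x_c$ put
$$
\Phi(a)=\max_{x_c\le x\le x_e}M_a(x).
$$
For almost every $a<x$,
\begin{equation}
\partial_aM_a(x)=\big(M^{(m)}(a)+L\big)\frac{(x-a)^{m-1}}{(m-1)!}>0.
\label{eq:nested}
\end{equation}
So $\Phi$ is continuous and strictly increasing. Also $\Phi(x_c)>\mu_c$, because $M'(x_c)>0$.

Define the {\em warning point} $a_w<x_c$ by $\Phi(a_w)=\mu_c$, or by $a_w=x_-$ if $\Phi(x_-)\ge\mu_c$. Evaluating $\Phi(x_0)$ shows that $a_w<x_0$ if $L<L_c$, and $a_w>x_0$ if $L>L_c$, where
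\begin{equation}
L_c=m!\max_{x_c\le x\le x_e}\frac{P_{x_0}(x)-\mu_c}{(x-x_0)^m}.
\label{eq:Lc}
\end{equation}
The optimal warning time will be
\begin{equation}
\tau_w=\begin{cases}
\dfrac{s_0-S(a_w)}r&\text{if }L<L_c,\\[2ex]
\displaystyle\int_{a_w}^{x_c}\frac{dx}{f(x,s_0)}&\text{if }L>L_c.
\end{cases}
\label{eq:tauw}
\end{equation}

To construct an alarm that attains it, put $\zeta=\sqrt\epsilon+\eta/\sqrt\epsilon$ and $\theta=\zeta^{1/(m+1)}$. For the levels $a_k=x_-+k\theta\le x_e$, with $H_k=H(a_k)$, compute
$$
\hat M_k=y(H_k+\epsilon)-y(H_k)-\frac1\epsilon\int_{H_k}^{H_k+\epsilon}g(y)\,dt.
$$
For $k\ge m-1$, let $Q_k$ be the polynomial of degree less than $m$ through the last $m$ points $(a_j,\hat M_j)$, and put
$$
\underline M_k(x)=Q_k(x)-\frac L{m!}\prod_{j=0}^{m-1}(x-a_{k-j}).
$$
The alarm $\cA^*$ sounds at the first time $H_k+\epsilon$ for which $\max_{[a_k,x_e]}\underline M_k>\mu_c+\sqrt\theta$. It uses neither the upstream vector field nor the forcing.

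\begin{theorem}\label{thm:cascade}
Assume (C1)--(C3), and let $M$ be as above with $L\neq L_c$.
\begin{itemize}
\item[(a)] The alarm $\cA^*$ has level $0$, and under $M$ we have $(T_d-\cA^*)/\tau_w\to1$ in probability.
\item[(b)] For every alarm $\cA$ of level $\alpha$ and every $h>0$, under $M$,
$$
\limsup\bP\big(T_d-\cA\ge(1+h)\tau_w\big)\le\alpha.
$$
\item[(c)] If $x_-\le a<a_w$, give equal weight to $M$ and $M_a$. On this ensemble, every classifier of the event $T_d\le H(x_e)$ that uses the record up to $H(a)$ has AUC tending to $1/2$.
\end{itemize}
\end{theorem}

\begin{proof}
We begin with (b) and (c). Let $x_-\le a<a_w$. Then $M_a\le M<\mu_c$ on $[x_-,x_c)$ and $\Phi(a)<\mu_c$, so $M_a$ is safe. With the same noises, the records under $M$ and $M_a$ are identical up to $H(a)$. Together with Lemma~\ref{lem:cascade}(ii), this gives (c). It also gives
\begin{equation}
\bP_M(\cA\le H(a))=\bP_{M_a}(\cA\le H(a))\le\alpha+o(1).
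\label{eq:late}
\end{equation}
By Lemma~\ref{lem:cascade}, for any fixed $h>0$ and $a$ close enough to $a_w$,
\begin{equation}
(1-h)\tau_w<T_d-H(a)<(1+h)\tau_w\qquad\text{w.h.p.}
\label{eq:lead}
\end{equation}
This proves (b) when $a_w>x_-$. When $a_w=x_-$, use (\ref{eq:lead}) at $a=x_-$ and $\cA\ge0=H(x_-)$.

For (a), consider any coupling $N\in\cM$. By (\ref{eq:cascade}),
$$
\hat M_k=\frac1\epsilon\int_{H_k}^{H_k+\epsilon}N(x)\,dt+\frac\eta\epsilon\big(W^2_{H_k+\epsilon}-W^2_{H_k}\big).
$$
W.h.p.\ $x$ stays in a bounded set during all these windows. In each it moves by at most $C\epsilon$ plus $\sigma$ times the oscillation of $W^1$. By the strong Markov property, each Wiener oscillation has mean $O(\sqrt\epsilon)$. Summing over the $O(1/\theta)$ levels gives
$$
\max_k|\hat M_k-N(a_k)|=O_P(\zeta/\theta).
$$
The Lagrange polynomials are $O(\theta^{1-m})$ on $[x_-,x_e]$. So, simultaneously for all $k$, the polynomial $Q_k$ is within $O_P(\zeta\theta^{-m})=O_P(\theta)$ of the exact interpolant of $N$. By (\ref{eq:lagrange}),
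$$
\underline M_k\le N+O_P(\theta)\qquad\text{on }[a_k,x_e].
$$
If $N$ is safe, then w.h.p.\ the alarm never sounds. Hence $\cA^*$ has level $0$.

Now take $N=M$ and $a_w<a<x_c$, and let $k$ be the largest index with $a_k\le a$. Since $M$ is $C^{m-1}$ and the nodes converge to $a$, the exact interpolant converges to $P_a$. Thus $\underline M_k\to M_a$ uniformly on $[x_c,x_e]$, in probability. As $\Phi(a)>\mu_c$, we get $\cA^*\le H(a)+\epsilon$ w.h.p. Combining this with (\ref{eq:lead}) and with (b) for $\alpha=0$ proves (a).
\end{proof}

The transition is visible from both sides of (\ref{eq:tauw}). Suppose $L_c$ exceeds the Lipschitz constant of $M^{(m-1)}$. By (\ref{eq:nested}), $a_w-x_0$ is comparable to $L-L_c$ near $L_c$. Both $s_0-S(x)$ and $f(x,s_0)$ vanish quadratically at $x_0$. Hence
$$
r\tau_w\asymp(L_c-L)^2\quad\text{as }L\uparrow L_c,\qquad
\tau_w\asymp(L-L_c)^{-1}\quad\text{as }L\downarrow L_c.
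$$

\subsection{Examples with coupled bistable elements}

The cascade of \cite{ABHR} has $f=3x-x^3+\Lambda(s)$ with an increasing ramp $\Lambda$, and $g=3y-y^3$. Here $x_0=y_c=-1$, $\mu_c=2$, $y_T=0$ and $f(x,s_0)=(x+1)^2(2-x)$. We take $x_e=1.8$ and start the record at some $x_-\in(-\sqrt3,-3/2)$.

{\em Localised coupling.} The coupling for which \cite{ABHR} found no skill is a smooth bump supported in $[0,1]$, with its peak at $1/2$. If the peak exceeds $2$, then $0<x_c<1/2$. For $a\le0$ we have $P_a=0$, so $L_c<0$ and $a_w>0$. Since $f(x,s_0)\ge2$ on $[0,1/2]$, formula (\ref{eq:tauw}) gives
$$
\tau_w<1/4
$$
for every $m$ and every allowed $L$. In the limit (C3), no reliable alarm of any kind gives even a quarter of an upstream time unit of warning.

{\em Linear coupling.} Take $M(x)=x+\sqrt3$, which is one of the linear couplings in \cite{ABHR}, and $m=2$. Then $x_c=2-\sqrt3$, so the tipping is again downstream-within-upstream. The envelope $M_a$ peaks at $a+1/L$, with value $a+\sqrt3+1/(2L)$. For $L\ge1/3$ this gives
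$$
a_w=2-\sqrt3-\frac1{2L},\qquad L_c=\frac{3+\sqrt3}{12}\approx0.39.
$$
For $L=1/2$ the optimal warning time is
$$
\tau_w=\frac13\left(\frac1{2-\sqrt3}-\frac1{3-\sqrt3}\right)+\frac19\ln(4+2\sqrt3)\approx1.20.
$$
For $L=1/3$ the alarm sounds when $\Lambda=(25-6\sqrt3)/8\approx1.83$. This is a time of order $1/r$ before the upstream threshold $\Lambda=2$ is reached.

{\em Timing from the downstream record.} Theorem~\ref{thm:cascade} concerns whether the downstream element will tip. Theorem~\ref{thm:fold} can also say when the cascade will start. Fix $\epsilon$, let $\eta^2=O(r)$, and let $f$, $g$ and $M$ be $C^m$ with $m\ge3$. Suppose the downstream equilibrium $y_0$ at the upstream fold has $g'(y_0)<0$. The pair $(x,y)$ then has a generic fold with null direction $(1,-M'(x_0)/g'(y_0))$. So $y$ is a valid observable whenever $M'(x_0)\ne0$. In that case the record of $y$ alone locates the upstream tipping to within $O_P(r^{-1/3})$, at lead times up to order $r^{-1+4/(3m)}$. This needs no knowledge of $f$, $g$ or $M$.

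\section{Discussion}
\label{sec:discuss}

A failure of one indicator does not show that an event is unpredictable. Bounds over all predictors separate the two possibilities, and here they lead to three conclusions.
\begin{itemize}
\item {\em A derivative bound determines the horizon of reliable extrapolation.} The horizon is given by (\ref{eq:horizon}), and a single generic observable suffices to reach it.
\item {\em Detrending discards most of the timing information.} Fluctuations alone have a horizon of at most $r^{-1/3}$, compared with $r^{-5/9}$ for three bounded derivatives and $1/r$ for analytic systems.
\item {\em Downstream-within-upstream tipping has two regimes of predictability.} Warnings on the forcing timescale exist when $L<L_c$, that is, when even the lowest continuation of the coupling from the upstream fold exceeds the downstream threshold. They do not exist when $L>L_c$.
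\end{itemize}

All these results are asymptotic, and we have not tested the predictors numerically. High-order interpolation amplifies noise, so the gains may be smaller at moderate timescale separation. Theorem~\ref{thm:fold} assumes that a fold lies ahead, and CSD remains useful as evidence for that assumption. Theorem~\ref{thm:csd} concerns exact detrending; a practical filter may leave some information about the mean in its residuals. The optimal cascade alarm needs both states and the downstream vector field, although the lower bounds apply equally to observers with less information.

Several questions remain open. When $\sigma^2\ll r$, forecasts finer than $r^{-1/3}$ may be possible inside the horizon, and we have not determined their optimal error. At $L=L_c$ the warning time should depend on the noise level, and we have not treated this case. It would also be useful to extend (\ref{eq:tauw}) to longer chains and to feedback from the downstream element.

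\end{document}
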